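\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ov}{\overline}
\newcommand{\mc}{\mathcal}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\ardeg}{\widehat{\deg}}
\DeclareMathOperator{\Supp}{Supp}

\title{Arithmetic degrees in characteristic zero via the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Luo and Song used Moriwaki heights to define arithmetic degrees over any field of characteristic zero. They proved a relative degree formula, the inequality $\ov\alpha(f,x)\le\lambda_1(f)$, and a theorem on transcendental points. We give short proofs of all three results. The main step is a B\'ezout-type inequality, obtained by cutting a product with the equations of the diagonal. Neither Yuan's inequality nor an arithmetic Hodge index theorem is used. We also show that $\alpha(f,x)=\lambda_1(f)$ at a very general point for every dominant rational self-map, which Luo and Song proved for endomorphisms.
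\end{abstract}

\maketitle

\section*{Introduction}

The complexity of an algebraic dynamical system can be measured by degrees or by heights. Let $f:X\dra X$ be a dominant rational self-map of a normal projective variety of dimension $d\ge1$, with indeterminacy locus $I(f)$ and graph $\Gamma_f\subset X\times X$. Let $A$ be an ample line bundle on $X$, and let $A_1,A_2$ be its two pull-backs to $X\times X$. For $0\le k\le d$, the $k$-th \emph{degree} and \emph{dynamical degree} of $f$ are
\[
\deg_k(f):=(A_1^{d-k}\cdot A_2^k)_{\Gamma_f},\qquad
\lambda_k(f):=\lim_{n\to\infty}\deg_k(f^n)^{1/n}.
\]
The limit exists and does not depend on $A$ \cite{DS,Truong,Dang}. One has $\lambda_1(f)\ge\lambda_0(f)=1$. We put $\lambda_{d+1}(f)=0$.

Write $X_f$ for the set of points lying in no $I(f^n)$. It contains every point whose forward orbit avoids $I(f)$. Given an ample height $h$, put $h^+=\max\{h,1\}$. The \emph{arithmetic degrees} of $x\in X_f$ are
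\begin{equation}\label{eq_alpha}
\ov\alpha(f,x):=\limsup_{n\to\infty}h^+(f^n(x))^{1/n},\qquad
\underline\alpha(f,x):=\liminf_{n\to\infty}h^+(f^n(x))^{1/n},
\end{equation}
and $\alpha(f,x)$ is their common value when they agree. Over $\ov\Q$, Kawaguchi and Silverman \cite{KS} conjectured that $\alpha(f,x)=\lambda_1(f)$ whenever the orbit of $x$ is Zariski dense.

Now let the ground field $\kk$ be any algebraically closed field of characteristic $0$. Luo and Song \cite{LS} descend $(X,f,x)$ to a finitely generated subfield $K\subset\kk$ and take for $h$ a height of Moriwaki \cite{Mor}. This article gives simpler proofs of their main results \cite[Theorems 0.1, 0.2 and 0.4]{LS}. The first is the following.

\begin{theo}[Theorem \ref{theo_fund} and Proposition \ref{prop_polarized}]\label{intro_A}
For $x\in X_f(\kk)$, the numbers $\ov\alpha(f,x)$ and $\underline\alpha(f,x)$ do not depend on the field $K$, on its polarization, or on the ample height, and
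\[\ov\alpha(f,x)\le\lambda_1(f).\]
Suppose that $f$ is an endomorphism with $f^*D\equiv\lambda_1(f)D$ for a big $\R$-Cartier divisor $D$, for instance a polarized endomorphism. Then $\alpha(f,x)=\lambda_1(f)$ for every $x$ with Zariski dense orbit.
\end{theo}

The second concerns the arithmetic counterpart $\ardeg_k(f)$ of $\deg_k(f)$, which is a height of the graph (Definition \ref{defi_deg}).

\begin{theo}[Theorem \ref{theo_reldeg}]\label{intro_B}
Let $(X,f)$ be defined over a finitely generated field over $\Q$. For $1\le k\le d+1$, the limit $\widehat\lambda_k(f):=\lim_n\ardeg_k(f^n)^{1/n}$ exists, and
\[\widehat\lambda_k(f)=\max\{\lambda_k(f),\lambda_{k-1}(f)\}.\]
\end{theo}

The upper bounds in both theorems come from one observation. The graph of $g\circ f$ is the image of a component of $(\Gamma_f\times\Gamma_g)\cap\{x_2=x_3\}\subset X^4$, and the equations of $\{x_2=x_3\}$ do not depend on $f$ or $g$. For a suitable model, cutting with $d$ of these equations gives
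\begin{equation}\label{eq_intro}
\ardeg_k(g\circ f)\le\binom dk\deg_k(g)\,\ardeg_k(f)+\binom d{k-1}\ardeg_k(g)\deg_{k-1}(f).
\end{equation}
With a point in place of $\Gamma_f$, the same computation gives
\begin{equation}\label{eq_intro_point}
h(g(x))\le d\,\deg_1(g)\,h(x)+\ardeg_1(g)\qquad\text{for all }x\notin I(g).
\end{equation}

For the third result, let $(X,f)$ come from $(X_K,f_K)$ over a finitely generated subfield $K\subset\kk$. For $x\in X(\kk)$, let $Z(x)_K$ be the closure of the image of $x$ in $X_K$.

\begin{theo}[Theorem \ref{theo_trans}]\label{intro_C}
The arithmetic degrees of $x\in X_f(\kk)$ depend only on $Z(x)_K$. If $Z(x)_K=X_K$, then $\alpha(f,x)=\lambda_1(f)$. In particular, this equality holds outside a countable union of proper subvarieties of $X$.
\end{theo}

In \cite{LS} the equality is proved for endomorphisms. Here $f$ is any dominant rational self-map.

\subsection*{Comparison with previous works}
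Over number fields, the lower bound in Theorem \ref{intro_B} is due to Dang, Ghioca, Hu, Lesieutre and Satriano \cite{DGHLS}, and the equality to Song \cite{Song}. The proofs in \cite{Song,LS} rest on Song's higher-codimensional form of Yuan's inequality, which relies on arithmetic Demailly approximation. Zhou \cite{Zhou} treats positive characteristic along the lines of \cite{LS}. Hu and Song \cite{HS} recently derived the existence of $\widehat\lambda_k(f)$ over number fields from the arithmetic Hodge index theorem, quoting its value from \cite{Song}. Our proof of \eqref{eq_intro} uses only the induction formula, the projection formula and the nonnegativity of nef intersection numbers. It yields the existence and the value of the limit together.

Over number fields, the inequality $\ov\alpha\le\lambda_1$ was stated in \cite{KS} and proved by Matsuzawa \cite{Mat} for smooth varieties. The singular case is treated in \cite{JSXZ,Xie} with the weak dynamical Mordell--Lang theorem, and Ohnishi \cite{Ohnishi} works over adelic curves. The route through $\widehat\lambda_1$, which we keep, is that of \cite{Song,LS}. Over number fields, \cite{HS} contains the estimate $h^+(f^n(x))\ll\ardeg_1(f^n)h^+(x)$, a close relative of \eqref{eq_intro_point}, as well as finer growth bounds that we do not recover.

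The ingredients of our argument are classical. Reduction to the diagonal is the usual way to prove B\'ezout inequalities; see \cite{BGS} for arithmetic ones. Positivity estimates for the diagonal are applied to geometric degrees in \cite{DN} and \cite[\S7]{Dang}. Bounding the height of a component by cutting with one small section at a time is familiar from Faltings's product theorem \cite{Fal}. It also appears in \cite[Lemma 4.5]{Song}, which is applied in \cite{LS} to the equations of a point. Our contribution is to apply it to the diagonal in a product of graphs, where it replaces the deeper inequalities above. Proposition \ref{prop_compare} is a condensed form of the product computation in \cite[\S1.2]{LS}, and Proposition \ref{prop_polarized} is a variant of Tate's telescoping argument as in \cite{CS}.

Luo and Song credit Xie with the idea of characterizing the arithmetic degrees of transcendental points. Their proof uses automorphisms of $\kk$, a canonical height and an auxiliary curve. We work instead with the generic point itself. That the geometric height of a general point detects $\deg_1(f^n)$ is an idea already present in \cite{MSS}.

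\subsection*{Organization of the paper}
Section \ref{sec_height} states the standard facts that we use and compares heights over different fields. Section \ref{sec_degree} proves the diagonal inequality and deduces Theorem \ref{intro_B}. Section \ref{sec_char0} proves Theorems \ref{intro_A} and \ref{intro_C}. No result of \cite{LS}, \cite{Song} or \cite{HS} is used.

\section{Moriwaki heights}\label{sec_height}

\subsection{Intersection numbers on arithmetic varieties}
Varieties are integral, and subvarieties are closed. An \emph{arithmetic variety} is an integral scheme, flat and projective over $\Z$. Hermitian line bundles carry smooth conjugation-invariant metrics and are written additively. We often omit pull-backs from the notation.

A global section is \emph{small} if its sup norm is at most $1$. A hermitian line bundle $\ov L$ is \emph{nef} if it has semipositive curvature and nonnegative degree on every integral closed subscheme of dimension one. It is \emph{big} if $L_\Q$ is big and some positive multiple of $\ov L$ has a nonzero section of sup norm less than $1$. Sums and pull-backs of nef bundles are nef. Dominant generically finite pull-backs of big bundles are big.

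We write $\ov T$ for $\mc O(1)$ on $\PP^N_\Z$ with the Fubini--Study metric, and $\ov E_t$ for the trivial bundle with $\|1\|=\exp(-t)$. For $t>0$ both are nef, and $\ov T+\ov E_t$ is big on every arithmetic subvariety of $\PP^N_\Z$.

Let $\mc Y$ be an arithmetic variety of dimension $n$. We use three standard facts.

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F1} \emph{Positivity and induction} (\cite[Proposition 2.3]{Mor}, \cite[Proposition 2.3.1]{BGS}). Intersection numbers of nef hermitian line bundles are nonnegative. If $s$ is a nonzero section of $\ov M$ with divisor $\sum a_i\mc D_i$, then
\[
(\ov M\cdot\ov L_2\cdots\ov L_n)_{\mc Y}=\sum_i a_i(\ov L_2\cdots\ov L_n)_{\mc D_i}-\int_{\mc Y(\mathbb C)}\log\|s\|\,c_1(\ov L_2)\cdots c_1(\ov L_n).
\]
If $s$ is small and the $\ov L_j$ are nef, every term on the right contributes nonnegatively. Taking $s=1$ gives $(\ov E_t\cdot\ov L_2\cdots\ov L_n)_{\mc Y}=t\,(L_2\cdots L_n)_{\mc Y_\Q}$.

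\item\label{F2} \emph{Projection formula} \cite[Proposition 1.3]{Mor}. Let $\mc Y\to\mc Z$ be a dominant morphism of arithmetic varieties, with generic fiber $\mc Y_\eta$. If $\ov M_1,\dots,\ov M_q$ come from $\mc Z$, then
\[
(\ov M_1\cdots\ov M_q\cdot\ov L_{q+1}\cdots\ov L_n)_{\mc Y}=
\begin{cases}
0,& q>\dim\mc Z,\\
(\ov M_1\cdots\ov M_q)_{\mc Z}\,(L_{q+1}\cdots L_n)_{\mc Y_\eta},& q=\dim\mc Z.
\end{cases}
\]

\item\label{F3} \emph{Kodaira's lemma} \cite[Proposition 2.2]{Mor}. If $\ov L$ is big and $\ov M$ is arbitrary, then $m\ov L-\ov M$ has a nonzero small section for some $m\ge1$.
\end{enumerate}

\subsection{The height machine}
Let $K$ be a finitely generated field of transcendence degree $e$ over $\Q$. A \emph{polarization} $\ov B=(B;\ov H_1,\dots,\ov H_e)$ of $K$ consists of a normal arithmetic variety $B$ with function field $K$ and big and nef hermitian line bundles $\ov H_i$ on $B$. A \emph{model} of a projective $K$-variety $X$ is an arithmetic variety $\mc X$ over $B$ with generic fiber $X$. A hermitian line bundle $\ov L$ on $\mc X$ defines the \emph{Moriwaki height}
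\[
h_{\ov L}(x):=\frac{(\ov L\cdot\ov H_1\cdots\ov H_e)_{\Delta_x}}{[K(x):K]},\qquad x\in X(\ov K),
\]
where $\Delta_x$ is the closure of $x$ in $\mc X$. For a fixed polarization, the usual rules hold \cite[\S3.3 and Theorem 4.3]{Mor}.

\begin{enumerate}[label=(F\arabic*),leftmargin=*,start=4]
\item\label{F4} Up to a bounded function, $h_{\ov L}$ depends only on $L|_X$, is additive in it, and commutes with pull-back by morphisms. It is bounded below outside the base locus of $L|_X$. If $L|_X$ is ample, then a subset of $X(K)$ on which $h_{\ov L}$ is bounded above is finite (Northcott property).
\end{enumerate}

By linearity, every $\R$-Cartier divisor $D$ has a height $h_D$. It is bounded below if $D$ is ample. It is bounded below outside $\Supp D$ if $D$ is effective, that is, a nonnegative combination of effective Cartier divisors. In particular, $h_D\le Ch^+$ for any ample height $h$ and some $C$. So for two ample heights, the functions $h^+$ agree up to a bounded factor.

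\subsection{Change of field and polarization}
A point $y\in\PP^N(K)$ becomes a morphism $B_y\to\PP^N_\Z$ on some birational model $B_y\to B$. By \ref{F2}, its height with respect to $(\PP^N_B,\ov T)$ is
\[h^{\ov B}(y)=(y^*\ov T\cdot\ov H_1\cdots\ov H_e)_{B_y}.\]
For any nef $\ov M_1,\dots,\ov M_e$ on $B$, there is a constant $C$ such that
\begin{equation}\label{eq_dominate}
0\le(y^*\ov T\cdot\ov M_1\cdots\ov M_e)_{B_y}\le C\,h^{\ov B}(y)\qquad\text{for all }y\in\PP^N(K).
\end{equation}
Indeed, by \ref{F3} there are $m_i\ge1$ such that $m_i\ov H_i-\ov M_i$ has a nonzero small section. By \ref{F1}, replacing $\ov M_i$ by $m_i\ov H_i$, one index at a time, does not decrease the intersection number.

\begin{prop}\label{prop_compare}
Let $K\subset K'$ be finitely generated fields over $\Q$, with polarizations $\ov B$ and $\ov B'$. There is $C\ge1$ such that $C^{-1}h^{\ov B}\le h^{\ov B'}\le Ch^{\ov B}$ on $\PP^N(K)$.
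\end{prop}

\begin{proof}
If $K'=K$, pull both polarizations back to a common model and apply \eqref{eq_dominate} in both directions. In general we are therefore free to choose the two polarizations.

Take a big and nef $\ov H$ on $B$ and let all $\ov H_i=\ov H$. A transcendence basis of $K'/K$, of size $r$, makes $K'$ a finite extension of the function field of $B\times\PP^r_\Z$, say of degree $\delta$. Let $B'$ be the normalization of $B\times\PP^r_\Z$ in $K'$. Polarize it by $e+r$ copies of $\ov H+\ov M$, where $\ov M=\ov T+\ov E_1$ on $\PP^r_\Z$. Applying \ref{F2} to the two projections of $B_y\times\PP^r_\Z$ gives
\begin{align*}
\delta^{-1}h^{\ov B'}(y)&=\big(y^*\ov T\cdot(\ov H+\ov M)^{e+r}\big)_{B_y\times\PP^r_\Z}\\
&=\binom{e+r}{e}h^{\ov B}(y)+\binom{e+r}{e-1}(\ov M^{r+1})\,(y^*T\cdot H^{e-1})_{B_{y,\Q}},
\end{align*}
where the second term is absent if $e=0$. The last factor equals $(y^*\ov T\cdot\ov H^{e-1}\cdot\ov E_1)_{B_y}$, so by \eqref{eq_dominate} it lies between $0$ and $Ch^{\ov B}(y)$.
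\end{proof}

\section{Degree growth over finitely generated fields}\label{sec_degree}

In this section we fix a polarization $\ov B$ of $K$, a projective $K$-variety $X$ of dimension $d\ge1$, and a model $\pi:\mc X\to B$. Let $\ov A$ be a hermitian line bundle on $\mc X$. As in \cite[\S2.1]{LS}, we assume that $A|_X$ is ample and that $\ov A-\ov E_t$ is nef for some $t>0$.

Let $\mc X^m$ be the $m$-fold fiber power of $\mc X$ over $B$, with projections $p_i$, and put $\ov A_i=p_i^*\ov A$. If $Y\subset X^m$ is a subvariety of dimension $r$, its closure $\mc Y\subset\mc X^m$ is an arithmetic variety of dimension $r+1+e$. We write
\[
\langle\ov L_0\cdots\ov L_r\rangle_Y:=(\ov L_0\cdots\ov L_r\cdot\ov H_1\cdots\ov H_e)_{\mc Y}.
\]
The number $b:=(H_1\cdots H_e)_{B_\Q}$ is positive, because the $H_{i,\Q}$ are big and nef. By \ref{F1} and the geometric projection formula,
\begin{equation}\label{eq_geom}
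\langle\ov E_c\cdot\ov L_1\cdots\ov L_r\rangle_Y=cb\,(L_1\cdots L_r)_Y\qquad(c\in\R).
\end{equation}

\begin{defi}\label{defi_deg}
For a subvariety $V\subset X^2$ of dimension $r$ and $0\le k\le r+1$, put
\[
\deg_k(V):=(A_1^{r-k}\cdot A_2^k)_V,\qquad
\ardeg_k(V):=\langle\ov A_1^{r+1-k}\cdot\ov A_2^k\rangle_V,
\]
with the convention $\deg_{r+1}(V)=0$. For a dominant rational self-map $f$ of $X$, put $\deg_k(f):=\deg_k(\Gamma_f)$ and $\ardeg_k(f):=\ardeg_k(\Gamma_f)$.
\end{defi}

Normalizing the graph does not change these numbers, by \ref{F2}. So $\ardeg_k(f)$ is the quantity of \cite[Definition 2.1]{LS}, where the $\ov H_i$ are taken equal and ample.

\subsection{The diagonal inequality}
We call $\ov A$ \emph{separating} if it has global sections $s_0,\dots,s_N$ of sup norm at most $1/2$ which define a closed embedding $X\hookrightarrow\PP^N_K$. An example is $\ov T+\ov E_{\log2}$ on the closure in $\PP^N_B$ of any $X\subset\PP^N_K$.

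\begin{theo}\label{theo_diag}
Assume that $\ov A$ is separating, and let $g:X\dra X$ be dominant. Let $V\subset X^2$ be a subvariety of dimension $r\le d$, not contained in $X\times I(g)$. Let $V'$ be the closure of $(\mathrm{id}\times g)(V)$, and assume that $\dim V'=r$. Then for $1\le k\le r+1$,
\[
\ardeg_k(V')\le\binom dk\deg_k(g)\,\ardeg_k(V)+\binom d{k-1}\ardeg_k(g)\deg_{k-1}(V).
\]
\end{theo}

\begin{proof}
Let $Z\subset V\times\Gamma_g\subset X^4$ be the closure of
\[\{(x_1,x_2,x_2,g(x_2))\mid(x_1,x_2)\in V,\ x_2\notin I(g)\}.\]
It is birational to $V$, and $(p_1,p_4)$ maps it generically finitely onto $V'$. By \ref{F1} and \ref{F2},
\begin{equation}\label{eq_Z}
\ardeg_k(V')\le\langle\ov A_1^{r+1-k}\cdot\ov A_4^k\rangle_Z.
\end{equation}
Let $W$ be an irreducible component of $V\times\Gamma_g$ containing $Z$. (If $X$ is geometrically irreducible, $W$ is the whole product.) It has dimension $r+d$ and dominates both factors.

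\textbf{Step 1: cutting $W$ down to $Z$.} The sections
\[\sigma_{ij}:=p_2^*s_i\otimes p_3^*s_j-p_2^*s_j\otimes p_3^*s_i\]
of $\ov A_2+\ov A_3$ are small, and their common zero set in $X^4$ is $\{x_2=x_3\}$. Over $X\setminus I(g)$, the variety $\Gamma_g$ is the graph of a morphism. Hence $W\cap\{x_2=x_3\}$ coincides with $Z$ on the open set $\{x_3\notin I(g)\}$. This open set meets $Z$, so $Z$ is an irreducible component of $W\cap\{x_2=x_3\}$.

Let $Y$ be a subvariety with $Z\subsetneq Y\subset W$. By what we have just shown, some $\sigma_{ij}$ is not identically zero on $Y$. It vanishes on $Z$, so $Z$ lies in a prime component $Y'$ of the divisor of $\sigma_{ij}|_Y$. Applying \ref{F1} on the closure of $Y$ and keeping only the term of $Y'$, we get
\[
\langle\ov L_1\cdots\ov L_{\dim Y}\rangle_{Y'}\le\langle(\ov A_2+\ov A_3)\cdot\ov L_1\cdots\ov L_{\dim Y}\rangle_Y
\]
for all nef $\ov L_i$. Starting from $Y=W$, we reach $Z$ after exactly $d$ such steps. Therefore
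\begin{equation}\label{eq_cut}
\begin{aligned}
\langle\ov A_1^{r+1-k}\cdot\ov A_4^k\rangle_Z
&\le\langle\ov A_1^{r+1-k}\cdot(\ov A_2+\ov A_3)^d\cdot\ov A_4^k\rangle_W\\
&=\sum_{j=0}^d\binom dj\langle\ov A_1^{r+1-k}\cdot\ov A_2^j\cdot\ov A_3^{d-j}\cdot\ov A_4^k\rangle_W.
\end{aligned}
\end{equation}

\textbf{Step 2: at most two terms survive.} Let $\mc V$ and $\mc G$ be the closures of $V$ and $\Gamma_g$. We apply \ref{F2} to the projections from the closure of $W$ onto them.

Counting the $\ov H_i$, the $j$-th bracket has $(r+1-k)+j+e$ factors coming from $\mc V$, and $\dim\mc V=r+1+e$. So it vanishes for $j>k$. For $j=k$, it is $\ardeg_k(V)$ times the degree of $A_3^{d-k}\cdot A_4^k$ on the generic fiber of $W\to V$. That fiber is a component of $\Gamma_g\otimes_KK(V)$, so this degree is at most $\deg_k(g)$.

In the same way, the $j$-th bracket has $(d-j)+k+e$ factors coming from $\mc G$, and $\dim\mc G=d+1+e$. So it vanishes for $j<k-1$. For $j=k-1$, it is $\ardeg_k(g)$ times the degree of $A_1^{r+1-k}\cdot A_2^{k-1}$ on a component of $V\otimes_KK(\Gamma_g)$. This degree is at most $\deg_{k-1}(V)$.

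Inserting these bounds in \eqref{eq_cut} and using \eqref{eq_Z} proves the theorem.
\end{proof}

\begin{rema}
Without metrics and with $A$ very ample, the same two steps give $\deg_k(g\circ f)\le\binom dk\deg_k(g)\deg_k(f)$, since only the term $j=k$ survives. With Fekete's lemma, the argument thus also recovers the existence of $\lambda_k(f)$.
\end{rema}

\subsection{The relative degree formula}
We no longer assume that $\ov A$ is separating.

\begin{theo}\label{theo_reldeg}
For every dominant $f:X\dra X$ and $1\le k\le d+1$,
\[\lim_{n\to\infty}\ardeg_k(f^n)^{1/n}=\max\{\lambda_k(f),\lambda_{k-1}(f)\}.\]
In particular, the limit does not depend on $\ov B$, $\mc X$ or $\ov A$.
\end{theo}

\begin{proof}
Since $\ov A-\ov E_t$ is nef, replacing one factor $\ov A_1$ or one factor $\ov A_2$ by $\ov E_t$ does not increase $\ardeg_k(f^n)$. By \eqref{eq_geom},
\[\ardeg_k(f^n)\ge tb\,\max\{\deg_k(f^n),\deg_{k-1}(f^n)\}.\]
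This gives the required bound for the lower limit.

For the upper limit, we first reduce to the separating case. Choose $l\ge1$ with $lA|_X$ very ample, and a very ample $M$ on $B$ such that $\pi_*(lA)\otimes M$ is globally generated. Then finitely many global sections of $lA+\pi^*M$ span $H^0(X,lA|_X)$ over $K$. Give $M$ a Fubini--Study metric. For large $c$, the bundle $\ov A':=l\ov A+\pi^*\ov M+\ov E_c$ is separating. As $\ov A'-\ov A$ is nef, passing from $\ov A$ to $\ov A'$ does not decrease $\ardeg_k(f^n)$. So we may assume that $\ov A$ is separating.

Let $\mu>\max\{\lambda_k(f),\lambda_{k-1}(f)\}$ and put $u_n:=\mu^{-n}\,\ardeg_k(f^n)$. Fix $m\ge1$ with $\binom dk\deg_k(f^m)\le\mu^m/2$. Since $f^n$ is dominant, Theorem \ref{theo_diag} applies to $g=f^m$ and $V=\Gamma_{f^n}$, with $V'=\Gamma_{f^{n+m}}$. It gives
\[
u_{n+m}\le\frac12u_n+\binom d{k-1}u_m\,\frac{\deg_{k-1}(f^n)}{\mu^n}.
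\]
The last term is bounded in $n$, so the sequence $(u_n)$ is bounded. Thus the upper limit is at most $\mu$, for every such $\mu$.
\end{proof}

\begin{coro}\label{coro_height}
Let $h$ be an ample Moriwaki height on $X$, and let $\mu>\lambda_1(f)$. There is a constant $C$ such that $h^+(f^n(x))\le C\mu^nh^+(x)$ for all $n\ge1$ and all $x\in X(\ov K)$ outside $I(f^n)$.
\end{coro}

\begin{proof}
By \ref{F4} we may take $h=h_{\ov A}$ with $\ov A$ separating. Apply Theorem \ref{theo_diag} with $k=1$ to $g=f^n$ and the closed point $V$ defined by $(x,x)$. With $\delta=[K(x):K]$, we have $\deg_0(V)=\delta$, $\ardeg_1(V)=\delta h(x)$ and, by \ref{F2}, $\ardeg_1(V')=\delta h(f^n(x))$. Hence
\[h(f^n(x))\le d\,\deg_1(f^n)\,h(x)+\ardeg_1(f^n).\]
We have $\deg_1(f^n)=O(\mu^n)$ by the definition of $\lambda_1(f)$, and $\ardeg_1(f^n)=O(\mu^n)$ by Theorem \ref{theo_reldeg}.
\end{proof}

\section{Dynamics over fields of characteristic zero}\label{sec_char0}

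Let $\kk$ be algebraically closed of characteristic $0$. Let $X$ be a normal projective $\kk$-variety of dimension $d\ge1$, and let $f:X\dra X$ be dominant.

\subsection{The fundamental inequality and the polarized case}
For $x\in X_f(\kk)$, the triple $(X,f,x)$ is the base change of a triple $(X_K,f_K,x_K)$, where $K\subset\kk$ is finitely generated and $x_K\in X_K(K)$. Indeterminacy loci commute with field extension, so every $f_K^n(x_K)$ is a well-defined point of $X_K(K)$. Following \cite{LS}, we define $\ov\alpha(f,x)$ and $\underline\alpha(f,x)$ by \eqref{eq_alpha}, using a polarization of $K$ and an ample Moriwaki height on $X_K$. Allowing $x_K\in X_K(\ov K)$ gives nothing new: by \ref{F2}, normalizing $B$ in $K(x_K)$ only multiplies heights by $[K(x_K):K]$.

\begin{theo}\label{theo_fund}
The numbers $\ov\alpha(f,x)$ and $\underline\alpha(f,x)$ depend only on $(X,f,x)$, and $\ov\alpha(f,x)\le\lambda_1(f)$.
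\end{theo}

\begin{proof}
The two numbers do not change when $h^+$ is altered by a bounded factor. By \ref{F4}, they can be computed with $h^{\ov B}$ for any embedding $X_K\subset\PP^N_K$. By Proposition \ref{prop_compare}, they are then unaffected by changing the polarization or enlarging $K$. Any two descents of $(X,f,x)$ become isomorphic over some finitely generated subfield of $\kk$, so the first assertion follows. The inequality follows from Corollary \ref{coro_height}.
\end{proof}

\begin{prop}\label{prop_polarized}
Let $f$ be an endomorphism with $f^*D\equiv\lambda_1(f)D$ for a big $\R$-Cartier divisor $D$. If $x\in X(\kk)$ has Zariski dense orbit, then $\alpha(f,x)=\lambda_1(f)$.
\end{prop}

\begin{proof}
Put $\lambda=\lambda_1(f)$. By Theorem \ref{theo_fund}, we may assume $\lambda>1$, and it suffices to prove $\underline\alpha(f,x)\ge\mu$ for $1<\mu<\lambda$.

Consider the effective $\R$-Cartier divisors $G$ with $D-G$ ample, and let $Z$ be the intersection of their supports. Then $Z\ne X$ because $D$ is big, and $Z$ is empty if $D$ is ample. The map $f^*$ is injective, hence bijective, on $N^1(X)_\R$. So $f$ contracts no curve and is finite. If $D-G$ is ample, then so is $D-\lambda^{-1}f^*G\equiv\lambda^{-1}f^*(D-G)$. It follows that $f(Z)\subset Z$. The orbit of $x$, being dense, therefore never meets $Z$.

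Choose finitely many such divisors $G_i$ with $Z=\bigcap_i\Supp G_i$, and an ample divisor $A$. Descend $X,f,x,D,A$ and the $G_i$ to a finitely generated field $K$. For small $\epsilon>0$, the divisors
\[D-\epsilon A-G_i\qquad\text{and}\qquad f^*D-\mu D-(\lambda-\mu)G_i\equiv(\lambda-\mu)(D-G_i)\]
are ample. Each point of the orbit lies outside some $\Supp G_i$. By \ref{F4}, there is $C>0$ such that
\[h_D\ge\epsilon h_A-C\qquad\text{and}\qquad h_D\circ f\ge\mu h_D-C\]
on the orbit. Put $v_n=h_D(f^n(x))-C/(\mu-1)$. The orbit is an infinite subset of $X_K(K)$, so the first inequality and the Northcott property give $v_{n_0}>0$ for some $n_0$. The second inequality says $v_{n+1}\ge\mu v_n$. Thus $h_D(f^n(x))\ge\mu^{n-n_0}v_{n_0}$ for $n\ge n_0$. Since $h_D\le C'h_A^+$ for some $C'$, we get $\underline\alpha(f,x)\ge\mu$.
\end{proof}

\subsection{Transcendental points}
Fix a descent $(X_K,f_K)$ of $(X,f)$ to a finitely generated subfield $K\subset\kk$. Points with $Z(x)_K=X_K$ exist as soon as $\kk$ has transcendence degree at least $d$ over $K$, for example when $\kk$ is a universal domain.

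\begin{theo}\label{theo_trans}
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $x,y\in X_f(\kk)$ and $Z(x)_K=Z(y)_K$, then $\ov\alpha(f,x)=\ov\alpha(f,y)$ and $\underline\alpha(f,x)=\underline\alpha(f,y)$.
\item If $x\in X(\kk)$ and $Z(x)_K=X_K$, then $x\in X_f(\kk)$ and $\alpha(f,x)=\lambda_1(f)$. These points form the complement of a countable union of proper subvarieties of $X$.
\end{enumerate}
\end{theo}

\begin{proof}
(i) Let $F$ be the function field of $Z(x)_K$, and let $\xi\in X_K(F)$ be the tautological point. The point $x$ defines a $K$-embedding $F\hookrightarrow\kk$, along which $(X_F,f_F,\xi)$ becomes $(X,f,x)$. By Theorem \ref{theo_fund}, the arithmetic degrees of $x$ are those of $(X_F,f_F,\xi)$. Heights over $F$ make no reference to the embedding in $\kk$, so these degrees depend only on $Z(x)_K$.

(ii) The condition on $x$ says that it lies in no proper closed subset defined over $K$. There are countably many such subsets because $K$ is countable, and they include the $I(f^n)$. By Theorem \ref{theo_fund}, it remains to prove $\underline\alpha(f,x)\ge\lambda_1(f)$.

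Choose a polarization $\ov B$ of $K$ and an embedding $X_K\subset\PP^N_K$, and compute degrees with $A=\mc O(1)$. Let $\mc X$ be the closure of $X_K$ in $\PP^N_B$. Its function field is $F$, so we may choose a polarization $\ov B'$ of $F$ on the normalization of $\mc X$. The point $y_n:=f^n(\xi)\in\PP^N(F)$ is the rational map $\mc X\dra\PP^N_\Z$ given by $f^n$. It becomes a morphism on the closure of $\Gamma_{f^n}$, where $y_n^*\ov T=p_2^*\ov T$.

Apply \eqref{eq_dominate} over $F$ to the following $d+e$ nef bundles: $\ov E_1$, the bundles $\ov H_1,\dots,\ov H_e$, and $d-1$ copies of $\ov T$. Together with \eqref{eq_geom}, this gives
\[
b\,\deg_1(f^n)=\langle\ov E_1\cdot p_1^*\ov T^{d-1}\cdot p_2^*\ov T\rangle_{\Gamma_{f^n}}\le C\,h^{\ov B'}(f^n(\xi)),
\]
with $C$ independent of $n$. Taking $n$-th roots yields $\lambda_1(f)\le\underline\alpha(f,x)$.
\end{proof}

\end{document}
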